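\documentclass[12pt]{article}

\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\hH}{\widehat{H}}
\newcommand\id{\operatorname{id}}
\newcommand\Ad{\operatorname{Ad}}
\newcommand\inpr[2]{\langle{#1,#2}\rangle}

\title{Non-Rokhlin $\R^2$-actions on Kirchberg algebras with purely infinite simple crossed products}
\author{Claude}
\date{Autonomous unpublished manuscript}

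\begin{document}
\maketitle

\begin{abstract}
Izumi proved that a faithful minimal action of a compact group whose fixed point algebra is a Kirchberg algebra is isometrically shift-absorbing, and so falls under the classification of Gabe and Szab\'o.
We show that the natural extension of this criterion fails for every second countable locally compact abelian group containing $\R^2$ as a closed subgroup.
In particular, there is a strictly outer $\R^2$-action on a unital Kirchberg algebra such that the crossed product by every closed subgroup is a Kirchberg algebra and the restriction to every proper closed subgroup is isometrically shift-absorbing, while the action itself is not even equivariantly $\cZ$-stable.
The obstruction appears in exactly one twisted crossed product.
As applications, we obtain continuum many such actions on a single algebra, and analogous examples on stably finite classifiable C$^*$-algebras.
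\end{abstract}

\section{Introduction}

Gabe and Szab\'o \cite{GS24} classified amenable actions of second countable locally compact groups on Kirchberg algebras by equivariant $KK$-theory, under the hypothesis that the actions are isometrically shift-absorbing.
This hypothesis concerns the central sequence algebra, and they point out that a description of it in more familiar terms is missing for general groups.

Two cases are well understood.
For a discrete group the hypothesis is equivalent to outerness (see \cite{IM10}, \cite{GS24}).
For a compact group, Izumi \cite[Theorem 1.2]{I24} showed that it holds for every faithful minimal action whose fixed point algebra is a Kirchberg algebra, and the converse is due to Mukohara \cite{Mu24}.
In both cases, then, it can be read off from the position of the algebra in its crossed product and from the pure infiniteness of the latter.

For $\R^n$, isometric shift-absorption is the same as the Rokhlin property, and each Kirchberg algebra carries exactly one such action up to cocycle conjugacy (\cite{Sz21} for $n=1$, and \cite[Corollary 6.15]{GS24}).
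Kishimoto \cite{K96} showed that a Rokhlin flow on a unital Kirchberg algebra has a purely infinite simple crossed product.
The converse has been studied for quasi-free flows on Cuntz algebras in \cite{K02}, \cite{BKR07}.
Houdayer and Marrakchi \cite{HM26} recently proved its analogue for outer flows on the hyperfinite II$_1$ factor.
They conjecture there that, for every amenable locally compact group, a strictly outer action on this factor has the Rokhlin property.

All of this suggests that an action of an abelian group on a Kirchberg algebra should be isometrically shift-absorbing as soon as it is strictly outer and its crossed products by all closed subgroups are Kirchberg algebras.
Our first purpose is to show that this is false.
We denote the Jiang--Su algebra by $\cZ$.

\begin{theorem}\label{main1}
Let $G$ be a second countable locally compact abelian group with a closed subgroup $L\cong\R^{2m}$, $m\geq1$.
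Then there is an action $\alpha$ of $G$ on a unital Kirchberg algebra $A$ satisfying the UCT with the following properties.
\begin{itemize}
\item[$(1)$] For every closed subgroup $H\subset G$, the restriction $\alpha|_H$ is strictly outer and $A\rtimes_\alpha H$ is a Kirchberg algebra.
\item[$(2)$] The action $\alpha\otimes\id_\cZ$ is isometrically shift-absorbing.
\item[$(3)$] The restriction $\alpha|_H$ is isometrically shift-absorbing if and only if $H$ does not contain $L$.
If $H$ contains $L$, then $\alpha|_H$ is not equivariantly $\cZ$-stable.
\end{itemize}
\end{theorem}

For $G=L=\R^2$, every flow $t\mapsto\alpha_{tv}$ with $v\neq0$ has the Rokhlin property, the crossed product $A\rtimes_\alpha\R^2$ is a Kirchberg algebra, and yet $\alpha$ does not have the Rokhlin property.

Our second purpose is to locate the obstruction.
The 2-cocycles of $L=\R^{2m}$ are given, up to cohomology, by real antisymmetric matrices $\Omega$, and each of them defines a twisted crossed product $A\rtimes_{\alpha,\Omega}L$.
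The next theorem says that an arbitrary failure of $\cZ$-stability can be hidden in one prescribed twisted crossed product, with no trace of it in the others.

\begin{theorem}\label{main2}
Let $G$ and $L$ be as in Theorem \ref{main1}, let $\Omega_0$ be an invertible real antisymmetric $2m\times2m$ matrix, and let $V$ be a unital separable simple nuclear C$^*$-algebra of infinite dimension.
Then there is an action $\alpha$ of $G$ on a unital separable simple nuclear C$^*$-algebra $A$, containing $V$ unitally, with the following properties.
\begin{itemize}
\item[$(1)$] For every closed subgroup $H\subset G$, the restriction $\alpha|_H$ is strictly outer and $A\rtimes_\alpha H$ is simple and $\cZ$-stable.
\item[$(2)$] If $H$ does not contain $L$, then $\alpha|_H$ is equivariantly $\cZ$-stable.
\item[$(3)$] $A\rtimes_{\alpha,\Omega}L$ is simple for all $\Omega$, and it is $\cZ$-stable for all $\Omega\neq\Omega_0$.
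\item[$(4)$] If $V$ is not $\cZ$-stable, neither is $A\rtimes_{\alpha,\Omega_0}L$.
\end{itemize}
If $V$ satisfies the UCT, so does $A$.
\end{theorem}

We do not settle the case of flows.
The group $\R$ has no non-trivial 2-cocycles, and we neither prove nor disprove that an outer flow on a Kirchberg algebra with purely infinite simple crossed product has the Rokhlin property.
Our results show that the corresponding statement breaks down in dimension two, even under the much stronger hypotheses above.

The idea of the construction is as follows.
Locally, $A$ looks like the tensor product of $V$ with a noncommutative torus.
The generators of the torus are eigenvectors for $L$, and two generators with frequencies $p$ and $p'$ commute up to the phase $e^{ip\cdot\Theta p'}$, where $\Theta=-\Omega_0^{-1}$.
This noncommutativity makes $A$ and its crossed products $\cZ$-stable.
However, the generators that vary slowly under all of $L$ have small frequencies and almost commute, so they cannot repair the irregularity of $V$.
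Slow variation under a subgroup not containing $L$ leaves some direction of frequency unconstrained, and the noncommutativity is available again.

Several ingredients are taken from earlier work.
The C$^*$-algebra that we use as $V$ in Theorem \ref{main1} is R{\o}rdam's example \cite{R03}.
Central sequences in noncommutative tori were exploited by Blackadar, Kumjian and R{\o}rdam \cite{BKR92}.
The untwisting in Lemma \ref{untwist} is an instance of the known relation between Rieffel's deformation \cite{Ri93} and crossed products (see \cite{Ka09}, \cite{Ne14}).
Approximate representability is due to Izumi \cite{I04}, and we use it as Barlak and Szab\'o \cite{BS16} do.

This paper is organized as follows.
Section 2 collects the definitions and two criteria in terms of central sequences.
In Section 3 we construct an approximately representable outer action on $V$ whose crossed product retains any failure of $\cZ$-stability.
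We prove Theorem \ref{main2} in Section 4 and Theorem \ref{main1} in Section 5.
Section 6 contains applications.

\section{Preliminaries}

\subsection{Notation}
All groups are second countable, locally compact and abelian, and are written additively, as are their duals.
We write $\inpr{\chi}{h}$ for the value of $\chi\in\hH$ at $h\in H$.
For a C$^*$-algebra $B$, we denote by $M(B)$ its multiplier algebra, and we regard $B$ as a subalgebra of $B^\infty=\ell^\infty(B)/c_0(B)$.
A bounded sequence $(x_n)$ in $M(B)$ is called central for $B$ if $\|[x_n,b]\|\to0$ for all $b\in B$.
We denote by $\K$ the compact operators on $\ell^2$.

A closed subgroup $L\cong\R^{2m}$ of $G$ is a direct summand \cite[(25.31)]{HR}, and we fix a decomposition $G=L\times N$ with $L=\R^{2m}$.
For $g\in G$, we denote by $\bar g\in L$ its first component.
For $\chi\in\hG$, we define $\bar\chi\in\R^{2m}$ by
\[\inpr{\chi}{t}=e^{i\bar\chi\cdot t},\quad t\in L.\]
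For $q\in\R^{2m}$, we denote by $\chi_q$ the character $g\mapsto e^{iq\cdot\bar g}$ of $G$.

\subsection{$\cZ$-stability and isometric shift-absorption}

\begin{definition}
Let $\alpha$ be an action of $H$ on a unital separable C$^*$-algebra $A$.
\begin{itemize}
\item[(1)] $\alpha$ is \textit{strictly outer} if $M(A\rtimes_\alpha H)\cap A'=\C$.
\item[(2)] For $D=\cZ$ or $D=\cO_\infty$, $\alpha$ is \textit{equivariantly $D$-stable} if it is cocycle conjugate to $\alpha\otimes\id_D$.
\item[(3)] $\alpha$ is \textit{isometrically shift-absorbing} if there is a linear map $\fs:L^2(H)\to A^\infty\cap A'$ that intertwines the regular representation with the action induced by $\alpha$ and satisfies $\fs(\eta)^*\fs(\xi)=\inpr{\xi}{\eta}1$.
\end{itemize}
\end{definition}

Property (3) is invariant under cocycle conjugacy, because inner automorphisms act trivially on $A^\infty\cap A'$.
We use the following known results.

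\begin{theorem}\label{known}
\begin{itemize}
\item[$(1)$] \textup{\cite[Sections 2, 3]{TW07}}
A separable C$^*$-algebra $B$ is $\cZ$-stable if and only if there is a homomorphism $B\otimes\cZ\to B^\infty$ sending $b\otimes1$ to $b$ for all $b\in B$.
It is $\cZ$-stable if and only if $B\otimes\K$ is.
\item[$(2)$] \textup{\cite[Corollary 3.8]{Sz18}}
An action $\alpha$ of $H$ on a unital separable C$^*$-algebra $A$ is equivariantly $\cZ$-stable if $\cZ$ embeds unitally into the subalgebra of $A^\infty\cap A'$ given by the sequences $(x_n)$ with $\|\alpha_h(x_n)-x_n\|\to0$ uniformly on compact subsets of $H$.
\item[$(3)$] \textup{\cite[Section 3]{GS24}}
An isometrically shift-absorbing action of a non-trivial amenable group is equivariantly $\cO_\infty$-stable, and hence equivariantly $\cZ$-stable.
\item[$(4)$] \textup{\cite{IM10}, \cite[Section 3]{GS24}}
A pointwise outer action of a countable discrete group on a Kirchberg algebra is isometrically shift-absorbing.
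\item[$(5)$] \textup{\cite{GJS00}}
A unital simple $\cZ$-stable C$^*$-algebra is either stably finite or purely infinite, and its $K_0$-group is weakly unperforated.
\end{itemize}
\end{theorem}

\begin{lemma}\label{rotation}
Let $B$ be a separable C$^*$-algebra, and let $(U_k)$ and $(W_k)$ be sequences of unitaries in $M(B)$, central for $B$, such that
\[\|U_kW_kU_k^*-e^{i}W_k\|\to0.\]
Then $B$ is $\cZ$-stable.
Assume moreover that $B$ is unital, that $H$ acts on $B$ by $\alpha$, and that $\|\alpha_h(U_k)-U_k\|$ and $\|\alpha_h(W_k)-W_k\|$ tend to $0$ uniformly on compact subsets of $H$.
Then $\alpha$ is equivariantly $\cZ$-stable.
\end{lemma}

\begin{proof}
The two sequences generate an irrational rotation algebra in $M(B)^\infty\cap B'$.
This algebra is approximately divisible \cite{BKR92}, hence $\cZ$-stable \cite{TW08}, and so it contains $\cZ$ unitally.
Since $B^\infty$ is an ideal of $M(B)^\infty$, the first statement follows from Theorem \ref{known} (1).
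The second follows from Theorem \ref{known} (2).
\end{proof}

\begin{lemma}\label{eigen}
Let $\alpha$ be an action of $H$ on a unital separable C$^*$-algebra $A$, and let $X$ be a dense subset of $\hH$.
Assume that for any $\chi_1,\dots,\chi_k\in X$, not necessarily distinct, any finite set $F\subset A$ and any $\varepsilon>0$, there are $s_1,\dots,s_k\in A$ satisfying
\[\alpha_h(s_j)=\inpr{\chi_j}{h}s_j,\qquad \|s_i^*s_j-\delta_{i,j}\|<\varepsilon,\qquad \|[s_j,a]\|<\varepsilon\]
for all $i,j$, $h\in H$ and $a\in F$.
Then $\alpha$ is isometrically shift-absorbing.
\end{lemma}

\begin{proof}
The regular representation is equivalent to the representation $M$ on $L^2(\hH)$ given by $(M_h\xi)(\chi)=\inpr{\chi}{h}\xi(\chi)$.
Let $(K_n)$ be an increasing sequence of compact sets whose interiors cover $H$, and let $(F_n)$ be an increasing sequence of finite sets with dense union in $A$.

We partition larger and larger compact subsets of $\hH$ into smaller and smaller pieces.
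This gives disjoint Borel sets $S_{n,1},\dots,S_{n,k_n}$ of finite positive measure and characters $\chi_{n,j}\in X$ with the following two properties.
First,
\[|\inpr{\chi}{h}-\inpr{\chi_{n,j}}{h}|\leq1/n,\quad \chi\in S_{n,j},\ h\in K_n.\]
Second, if $e_{n,j}$ is the normalized characteristic function of $S_{n,j}$, then the projections $P_n$ onto the linear span of $\{e_{n,j}\}_j$ converge strongly to $1$.

We choose $s_{n,j}$ as in the assumption for $\{\chi_{n,j}\}_j$, $F_n$ and $\varepsilon=1/(nk_n)$, and set
\[\fs_n(\xi)=\sum_j\inpr{\xi}{e_{n,j}}s_{n,j}.\]
Then
\[\|\fs_n(\eta)^*\fs_n(\xi)-\inpr{P_n\xi}{P_n\eta}\|\leq\frac{\|\xi\|\|\eta\|}{n},\qquad
\|[\fs_n(\xi),a]\|\leq\frac{\|\xi\|}{n},\quad a\in F_n.\]
In particular, $\|\fs_n(\xi)\|\leq2\|P_n\xi\|$.
Let $M_h^{(n)}$ be multiplication by the step function that equals $\inpr{\chi_{n,j}}{h}$ on $S_{n,j}$.
Then $\alpha_h(\fs_n(\xi))=\fs_n(M^{(n)}_h\xi)$, and so
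\[\|\alpha_h(\fs_n(\xi))-\fs_n(M_h\xi)\|\leq2\|P_n(M_h^{(n)}-M_h)\xi\|\leq2\|\xi\|/n,\quad h\in K_n.\]
Thus $\fs(\xi)=(\fs_n(\xi))_n$ is the required map.
\end{proof}

\subsection{Twisted crossed products}
Let $\alpha$ be an action of $G=L\times N$ on a unital C$^*$-algebra $A$, let $H\subset G$ be a closed subgroup, and let $\Omega$ be a real antisymmetric $2m\times2m$ matrix.
The twisted crossed product $A\rtimes_{\alpha,\Omega}H$ (see \cite{PR89}) is the closed linear span of the elements $a\int_Hf(h)\lambda_h\,dh$, with $a\in A$ and $f\in C_c(H)$.
Here $\lambda$ is a strictly continuous family of unitary multipliers, universal for the relations
\[\lambda_ha\lambda_h^*=\alpha_h(a),\qquad \lambda_h\lambda_{l}=e^{\frac i2\bar h\cdot\Omega\bar l}\lambda_{h+l},\quad h,l\in H.\]
In particular,
\begin{equation}\label{weyl}
\lambda_l\lambda_h\lambda_l^*=e^{i\bar l\cdot\Omega\bar h}\lambda_h.
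\end{equation}
For $\Omega=0$ this is the usual crossed product.
Since $H$ is amenable, the full and reduced versions agree, and $A\rtimes_{\alpha,\Omega}H$ is nuclear if $A$ is.
We write $C^*(H,\Omega)$ for the twisted crossed product of $\C$.
If $\Omega$ is invertible, then $C^*(L,\Omega)\cong\K$ by the Stone--von Neumann theorem.

If $v$ is an $\alpha$-cocycle, the unitaries $v_h\lambda_h$ satisfy the same relations for the perturbed action.
So $A\rtimes_{\alpha,\Omega}H$ depends only on the cocycle conjugacy class of $\alpha|_H$, and we obtain the following.

\begin{lemma}\label{obstruction}
If $\alpha|_H$ is equivariantly $D$-stable, where $D=\cZ$ or $D=\cO_\infty$, then $A\rtimes_{\alpha,\Omega}H'$ is $D$-stable for every closed subgroup $H'\subset H$ and every $\Omega$.
\end{lemma}

\section{Approximately representable outer actions}
In this section, $V$ is a unital separable simple C$^*$-algebra of infinite dimension.
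Building outer automorphisms as infinite products along a central sequence is a classical device (see, for example, \cite{Ph87}).
We need the following version.

\begin{proposition}\label{flow}
There are a one-parameter group $(\beta_t)_{t\in\R}$ of automorphisms of $V$, self-adjoint elements $h_n\in V$, and a central sequence $(x_n)$ in $V$ with $\|x_n\|=1$, such that for all $t\in\R$ and $a\in V$,
\[\|\Ad e^{ith_n}(a)-\beta_t(a)\|\to0,\quad \|\beta_t(h_n)-h_n\|\to0,\quad \|\beta_t(x_n)-e^{it}x_n\|\to0.\]
\end{proposition}

\begin{proof}
Since $V$ is not of type I, the relative commutant of $V$ in its ultrapower is noncommutative \cite{AK16}.
It therefore contains an element $y$ with $\|y\|=1$ and $y^2=0$.
We choose $f,g\in C_0((0,1])$ with $0\leq f,g\leq1$, $f(1)=1$ and $gf=f$, and set $x=f(yy^*)y$ and $b=g(yy^*)$.
Then $\|x\|=1$, $bx=x$ and $xb=0$.
Passing to representing sequences, we get the following statement.
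\begin{itemize}
\item[$(*)$] For every compact set $Q\subset V$ and $\delta>0$, there are $b=b^*\in V$ and $x\in V$ with $\|x\|=1$ such that $\|[b,x]-x\|<\delta$, and $\|[b,a]\|<\delta$ and $\|[x,a]\|<\delta$ for all $a\in Q$.
\end{itemize}

Let $(a_n)_{n\geq1}$ be dense in $V$, let $\delta_n=2^{-n}/(n+1)$, and let $h_0=0$.
Assume that $h_j$ and $x_j$ have been chosen for $1\leq j\leq n$, and set $F_n=\{a_j,h_j,x_j;\ 1\leq j\leq n\}$.
We apply $(*)$ with $\delta=\delta_n$ and
\[Q=\{\Ad e^{ish_n}(a);\ a\in F_n,\ |s|\leq n+1\},\]
and set $h_{n+1}=h_n+b$ and $x_{n+1}=x$.

Differentiating $s\mapsto\Ad e^{i(t-s)h_{n+1}}(\Ad e^{ish_n}(a))$, we get
\[\|\Ad e^{ith_{n+1}}(a)-\Ad e^{ith_n}(a)\|\leq|t|\delta_n\leq2^{-n},\quad a\in F_n,\ |t|\leq n+1.\]
Thus $\beta_t=\lim_n\Ad e^{ith_n}$ exists pointwise, and
\begin{equation}\label{tail}
\|\beta_t(a)-\Ad e^{ith_n}(a)\|\leq2^{1-n},\quad a\in F_n,\ |t|\leq n+1.
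\end{equation}
We have $\beta_s\circ\beta_t=\beta_{s+t}$ and $\beta_0=\id$, so each $\beta_t$ is an automorphism.
Taking $a=h_n$ in (\ref{tail}) gives $\|\beta_t(h_n)-h_n\|\to0$.

By construction, $(x_n)$ is central and $\|[h_n,x_n]-x_n\|\leq2\delta_{n-1}$.
Hence $\|\Ad e^{ith_n}(x_n)-e^{it}x_n\|\leq2|t|\delta_{n-1}$.
Taking $a=x_n$ in (\ref{tail}) gives the last assertion.
\end{proof}

Let $\Gamma$ be the free abelian group of countably infinite rank.
We fix an injective homomorphism $\iota:\Gamma\to\R$ with $\iota(\Gamma)\cap2\pi\Z=\{0\}$, and write
\[\beta_\gamma=\beta_{\iota(\gamma)},\qquad w_n(\gamma)=e^{i\iota(\gamma)h_n},\quad\gamma\in\Gamma.\]
Each $w_n$ is a unitary representation of $\Gamma$ in $V$, and for all $a\in V$ and $\gamma,\gamma'\in\Gamma$,
\begin{equation}\label{apprep}
\|\Ad w_n(\gamma)(a)-\beta_\gamma(a)\|\to0,\qquad\|\beta_{\gamma'}(w_n(\gamma))-w_n(\gamma)\|\to0.
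\end{equation}
For $\gamma\neq0$, the automorphism $\beta_\gamma$ moves the central sequence $(x_n)$.
So $\beta_\gamma$ is outer, and so is $\beta_\gamma\otimes\id_\cZ$.
By Kishimoto's theorem \cite[Theorem 3.1]{K81}, the crossed product
\[C=V\rtimes_\beta\Gamma\]
is simple.

\begin{lemma}\label{split}
If $C$ is $\cZ$-stable, so is $V$.
\end{lemma}

\begin{proof}
By (\ref{apprep}), the inclusion $V\subset V^\infty$ and the representation $\gamma\mapsto(w_n(\gamma))_n$ form a covariant pair.
They define a unital homomorphism $\psi:C\to V^\infty$ that is the identity on $V$.

If $C$ is $\cZ$-stable, there are unital homomorphisms $\rho_k:\cZ\to C$ such that $(\rho_k(z))_k$ is central for every $z\in\cZ$.
We lift each $\psi\circ\rho_k$ to a sequence of unital completely positive maps $\cZ\to V$ by the Choi--Effros theorem.
A diagonal sequence of these maps defines a unital homomorphism $\cZ\to V^\infty\cap V'$, and Theorem \ref{known} (1) applies.
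\end{proof}

\section{Proof of Theorem \ref{main2}}
Let $G$, $L$, $\Omega_0$ and $V$ be as in Theorem \ref{main2}, and let $\Gamma$, $\beta$, $w_n$ and $C$ be as in Section 3.
We fix a homomorphism $c:\Gamma\to\hG$ with dense range.
We write $p(\gamma)\in\R^{2m}$ for the vector $\bar\chi$ associated with $\chi=c(\gamma)$, and set
\[\Theta=-\Omega_0^{-1},\]
which is antisymmetric and invertible.

Let $A$ be the twisted crossed product of $V$ by $\Gamma$ generated by $V$ and unitaries $u_\gamma$, $\gamma\in\Gamma$, with the relations
\[u_\gamma au_\gamma^*=\beta_\gamma(a),\qquad u_\gamma u_{\gamma'}=e^{\frac i2p(\gamma)\cdot\Theta p(\gamma')}u_{\gamma+\gamma'},\quad a\in V.\]
It is an inductive limit of iterated crossed products of $V$ by $\Z$.
So it is unital, separable and nuclear, and it satisfies the UCT if $V$ does.
We define the action $\alpha$ of $G$ on $A$ by
\[\alpha_g(a)=a\quad(a\in V),\qquad\alpha_g(u_\gamma)=\inpr{c(\gamma)}{g}u_\gamma.\]
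Regarding $\Theta p(\gamma)$ as an element of $L\subset G$, we have
\begin{equation}\label{comm}
u_\gamma u_{\gamma'}u_\gamma^*=e^{ip(\gamma)\cdot\Theta p(\gamma')}u_{\gamma'}=\inpr{c(\gamma')}{-\Theta p(\gamma)}u_{\gamma'}.
\end{equation}

We first treat simplicity and strict outerness, by a variant of the argument in \cite{K81}.

\begin{lemma}\label{simple}
For every closed subgroup $H\subset G$ and every $\Omega$, the C$^*$-algebra $B=A\rtimes_{\alpha,\Omega}H$ is simple.
Moreover, $\alpha|_H$ is strictly outer.
\end{lemma}

\begin{proof}
Let $T=C^*(H,\Omega)\subset B$.
It commutes with $V$, and the closed linear span of $VT$ is $V\otimes T$.
The dual action of the compact group $\widehat\Gamma$ on $A$ commutes with $\alpha$, so it extends to an action on $B$ fixing $T$.
Averaging over it gives a faithful conditional expectation $E:B\to V\otimes T$.

Let $b\in B$, and let $\varphi$ be a pure state of $V$.
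We claim that
\begin{equation}\label{average}
(\varphi\otimes\id)(E(b))\in\overline{\Big\{\sum_{i=1}^r y_i^*by_i;\ r\geq1,\ y_i\in V,\ \sum_{i=1}^r y_i^*y_i=1\Big\}}.
\end{equation}
All the maps involved are contractions.
Thus we may assume that $b=\sum_ka_kf_ku_{\gamma_k}$ is a finite sum with $a_k\in V$ and $f_k\in T$.
Let $a_k'=a_k-\varphi(a_k)1$ if $\gamma_k=0$, and $a'_k=a_k$ otherwise.

Given $\varepsilon>0$, we look for a non-zero hereditary C$^*$-subalgebra $P\subset V$ such that
\begin{equation}\label{null}
\|ya_k'\beta_{\gamma_k}(y)\|\leq\varepsilon\quad\text{for all positive contractions }y\in P
\end{equation}
holds for every $k$.
Suppose that $d\in V_+$ has norm $1$ and $\|da'_k\beta_{\gamma_k}(d)\|<\varepsilon/2$.
Then (\ref{null}) holds for this $k$ in the hereditary subalgebra generated by $(d-1+\delta)_+$, provided $\delta>0$ is small.
Indeed, $\|dy-y\|\leq\delta$ for all contractions $y$ in that subalgebra.
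Since pure states can be excised \cite[Proposition 2.2]{AAP86}, one element $d$ works for all $k$ with $\gamma_k=0$.
If $\gamma_k\neq0$, then $\beta_{\gamma_k}$ is outer, and such an element $d$ exists in every non-zero hereditary subalgebra by \cite[Lemma 1.1]{K81}.
So we obtain $P$ by shrinking finitely many times.

Since $V$ is unital and simple, there are $y_1,\dots,y_r\in PV$ with $\sum_iy_i^*y_i=1$.
Inserting an approximate unit of $P$ and using (\ref{null}), we get $\|\sum_iy_i^*a_k'\beta_{\gamma_k}(y_i)\|\leq\varepsilon$.
Now (\ref{average}) follows from
\[\sum_iy_i^*by_i-(\varphi\otimes\id)(E(b))=\sum_k\Big(\sum_iy_i^*a_k'\beta_{\gamma_k}(y_i)\Big)f_ku_{\gamma_k}.\]

Let $J$ be a non-zero ideal of $B$.
Since $E$ is faithful, (\ref{average}) shows that $J\cap T\neq0$.
We have $u_\gamma^*\lambda_hu_\gamma=\inpr{c(\gamma)}{h}\lambda_h$, and the characters $c(\gamma)|_H$ are dense in $\hH$.
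So $J\cap T$ is invariant under the dual action of $\hH$ on $T$.

Suppose that a non-zero representation of $T$ vanishes on $J\cap T$.
Then its tensor products with all characters of $H$ vanish on $J\cap T$, and hence so does its tensor product with the regular representation.
The latter is a multiple of the twisted regular representation, which is faithful.
This contradiction shows that $T\subset J$.
As $T$ contains an approximate unit of $B$, we get $J=B$.

Finally, let $\Omega=0$ and $z\in M(B)\cap A'$.
For $f\in T$, the elements $zf$ and $fz$ commute with $V$, so they belong to $T$ by (\ref{average}).
Thus $z\in M(T)=C_b(\hH)$.
Since $z$ commutes with every $u_\gamma$, it is invariant under a dense group of translations, and hence it is a scalar.
\end{proof}

The next lemma is the source of all the regularity in Theorem \ref{main2}.

\begin{lemma}\label{central}
Let $H\subset G$ be a closed subgroup, and let $\Omega$ be antisymmetric.
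Assume that there are $\chi\in\hG$ and $h\in H$ such that
\begin{equation}\label{pair}
\inpr{\chi}{l}\,e^{i\bar l\cdot\Omega\bar h}=1\quad\text{for all }l\in H,\qquad\text{and}\qquad\bar h\neq\Theta\bar\chi.
\end{equation}
Then $A\rtimes_{\alpha,\Omega}H$ is $\cZ$-stable.
If we can take $h=0$, then $\alpha|_H$ is equivariantly $\cZ$-stable.
\end{lemma}

\begin{proof}
Let $s=h-\Theta\bar\chi\in G$, so that $\bar s\neq0$.
The map $\gamma\mapsto\inpr{c(\gamma)}{s}$ is an element of the compact metrizable group $\widehat\Gamma$.
So there are integers $r_k\to\infty$ with $\inpr{c(\gamma)}{r_ks}\to1$ for every $\gamma\in\Gamma$.
Since $c(\Gamma)$ is dense, we can choose $\gamma_k\in\Gamma$ with $c(\gamma_k)-r_k\chi\to0$ in $\hG$.
We set
\[s_k=r_kh-\Theta p(\gamma_k)\in G.\]
Then $s_k-r_ks\to0$, and therefore
\begin{equation}\label{recur}
\inpr{c(\gamma)}{s_k}\to1\quad(\gamma\in\Gamma),\qquad|\bar s_k|\to\infty.
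\end{equation}
Discarding finitely many $k$, we may define $q_k=\bar s_k/|\bar s_k|^2$.
Then $\chi_{q_k}\to0$ in $\hG$ and $\inpr{\chi_{q_k}}{s_k}=e^{i}$.
Using density again, we choose $\gamma_k'\in\Gamma$ with
\begin{equation}\label{small}
c(\gamma_k')\to0,\qquad\inpr{c(\gamma_k')}{s_k}\to e^{i}.
\end{equation}

Consider the unitary multipliers $z_k=u_{\gamma_k}\lambda_{r_kh}$ and $z_k'=u_{\gamma_k'}$.
They implement $\beta_{\gamma_k}$ and $\beta_{\gamma_k'}$ on $V$.
By (\ref{comm}), (\ref{weyl}) and (\ref{pair}), we have, for $\gamma\in\Gamma$ and $l\in H$,
\begin{align}
z_ku_\gamma z_k^*&=\inpr{c(\gamma)}{s_k}u_\gamma,&
z_k'u_\gamma z_k'^*&=\inpr{c(\gamma)}{-\Theta p(\gamma_k')}u_\gamma,\label{zu}\\
\lambda_lz_k\lambda_l^*&=\inpr{c(\gamma_k)-r_k\chi}{l}z_k,&
\lambda_lz_k'\lambda_l^*&=\inpr{c(\gamma_k')}{l}z_k'.\label{zl}
\end{align}
The scalars in (\ref{zu}) tend to $1$ for each $\gamma$.
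The scalars in (\ref{zl}) tend to $1$ uniformly on compact subsets of $H$.

It remains to cancel the action on $V$.
Let $(F_k)$ be an increasing sequence of finite sets with dense union in $V$, and let $(\Gamma_k)$ be an increasing sequence of finite sets with union $\Gamma$.
By (\ref{apprep}), we can choose $n_k$ so large that the commuting unitaries $v_k=w_{n_k}(\gamma_k)$ and $v'_k=w_{n_k}(\gamma_k')$ have the following properties.
\begin{itemize}
\item $\Ad v_k$ and $\Ad v_k'$ agree with $\beta_{\gamma_k}$ and $\beta_{\gamma_k'}$, respectively, up to $1/k$ on $F_k$.
\item $v_k$ and $v_k'$ commute up to $1/k$ with $u_\gamma$ for all $\gamma\in\Gamma_k\cup\{\gamma_k,\gamma_k'\}$.
\end{itemize}
Both commute exactly with every $\lambda_l$.
We set
\[U_k=v_k^*z_k,\qquad W_k=v_k'^*z_k'.\]
These unitaries asymptotically commute with $V$ and with each $u_\gamma$.
They also asymptotically commute with $\lambda_l$, uniformly for $l$ in compact sets.
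So both sequences are central for $A\rtimes_{\alpha,\Omega}H$.

Up to errors tending to $0$ in norm, $v_k$ and $v_k'$ commute with $z_k$ and $z_k'$.
Since $z_kz_k'z_k^*=\inpr{c(\gamma_k')}{s_k}z_k'$ by (\ref{zu}), it follows from (\ref{small}) that
\[\|U_kW_kU_k^*-e^iW_k\|\to0.\]
Thus Lemma \ref{rotation} gives the first statement.
If $h=0$, then $U_k,W_k\in A$, and (\ref{zl}) shows that they are asymptotically invariant under $\alpha|_H$, uniformly on compact sets.
So the second statement follows from Lemma \ref{rotation} too.
\end{proof}

For $H=L$ and $\Omega=\Omega_0$, the two conditions in (\ref{pair}) are incompatible.
In this case the noncommutativity of the $u_\gamma$ cancels exactly against that of the $\lambda_t$.

\begin{lemma}\label{untwist}
$A\rtimes_{\alpha,\Omega_0}L\cong C\otimes\K$.
\end{lemma}

\begin{proof}
Let $B=A\rtimes_{\alpha,\Omega_0}L$, and let $\tilde u_\gamma=u_\gamma\lambda_{\Theta p(\gamma)}\in M(B)$.
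Then $\tilde u_\gamma$ implements $\beta_\gamma$ on $V$.
We write $p=p(\gamma)$ and $p'=p(\gamma')$.
Since $\Omega_0\Theta=-1$, we have
\[\lambda_t\tilde u_\gamma\lambda_t^*=e^{ip\cdot t}e^{it\cdot\Omega_0\Theta p}\,\tilde u_\gamma=\tilde u_\gamma,\quad t\in L.\]
Moreover, $\tilde u_\gamma\tilde u_{\gamma'}=e^{i\kappa}\tilde u_{\gamma+\gamma'}$, where
\begin{align*}
\kappa&=p'\cdot\Theta p+\tfrac12\,p\cdot\Theta p'+\tfrac12(\Theta p)\cdot\Omega_0\Theta p'\\
&=-p\cdot\Theta p'+\tfrac12\,p\cdot\Theta p'+\tfrac12\,p\cdot\Theta p'=0.
\end{align*}
Thus $V$ and $\tilde u$ define a unital homomorphism $C\to M(B)$ whose image commutes with $C^*(L,\Omega_0)\cong\K$.
We obtain a homomorphism $C\otimes\K\to B$.

It is surjective, because $au_\gamma f=a\tilde u_\gamma(\lambda_{\Theta p}^*f)$ for $a\in V$ and $f\in C^*(L,\Omega_0)$.
It is injective, because $C$ is simple.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
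Lemma \ref{simple} gives all the statements about simplicity and strict outerness, including the simplicity of $A$ (take $H=\{0\}$).

(1) Let $\Omega=0$.
If $H$ contains an element $h$ with $\bar h\neq0$, then (\ref{pair}) holds for this $h$ and $\chi=0$.
Otherwise $H\subset N$, and (\ref{pair}) holds for $h=0$ and $\chi=\chi_q$ with any $q\neq0$.
In either case, $A\rtimes_\alpha H$ is $\cZ$-stable by Lemma \ref{central}.

(2) If $H$ does not contain $L$, there is $\chi\in\hG$ that is trivial on $H$ but not on $L$.
Then $\Theta\bar\chi\neq0$, and Lemma \ref{central} applies with $h=0$.

(3) If $\Omega\neq\Omega_0$, we choose $h\in L$ with $\Omega h\neq\Omega_0h$, and let $\chi=\chi_{-\Omega h}$.
The first condition in (\ref{pair}) holds for $H=L$.
So does the second, because $\Theta\bar\chi=\Omega_0^{-1}\Omega h\neq h$.
Thus Lemma \ref{central} applies.

(4) This follows from Lemma \ref{untwist}, Theorem \ref{known} (1) and Lemma \ref{split}.
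\end{proof}

\section{Proof of Theorem \ref{main1}}
We keep the notation of Section 4.

\begin{proposition}\label{stabilized}
Assume that $V$ is not stably finite.
Then $\alpha|_H\otimes\id_\cZ$ is isometrically shift-absorbing for every closed subgroup $H\subset G$.
\end{proposition}

\begin{proof}
By Theorem \ref{known} (5), $V_1=V\otimes\cZ$ is a Kirchberg algebra.
The action $\beta\otimes\id_\cZ$ of $\Gamma$ on it is pointwise outer, and so it is isometrically shift-absorbing by Theorem \ref{known} (4).
We denote this action by $\beta$ again.
The C$^*$-algebra $A\otimes\cZ$ is generated by $V_1$ and the unitaries $u_\gamma$.

We verify the assumption of Lemma \ref{eigen} for $X=\{c(\gamma)|_H;\ \gamma\in\Gamma\}$.
Let $\gamma_1,\dots,\gamma_k\in\Gamma$, let $F\subset V_1$ and $\Gamma_0\subset\Gamma$ be finite sets, and let $0<\varepsilon<1$.
We define characters $\kappa_j$ of $\Gamma$ by
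\[\kappa_j(\gamma)=e^{-ip(\gamma)\cdot\Theta p(\gamma_j)}.\]
We take $k$ disjoint translates of a sufficiently invariant F{\o}lner set, and multiply the normalized characteristic function of the $j$-th one by $\overline{\kappa_j}$.
This gives orthonormal vectors $\xi_1,\dots,\xi_k\in\ell^2(\Gamma)$ such that the translate of $\xi_j$ by $\gamma$ is within $\varepsilon/2$ of $\kappa_j(\gamma)\xi_j$ for all $\gamma\in\Gamma_0$.
Applying $\fs$ and passing to representing sequences, we obtain contractions $e_1,\dots,e_k\in V_1$ with
\[\|e_i^*e_j-\delta_{i,j}\|<\varepsilon,\qquad\|[e_j,a]\|<\varepsilon,\qquad\|\beta_\g{}(e_j)-\kappa_j(\gamma)e_j\|<\varepsilon\]
for all $a\in F$ and $\gamma\in\Gamma_0$.

Let $y_j=w_n(\gamma_j)^*u_{\gamma_j}$.
By (\ref{apprep}) and (\ref{comm}), if $n$ is large enough, the unitaries $y_j$ satisfy
\[\|[y_j,a]\|<\varepsilon,\qquad\|u_\gamma y_ju_\gamma^*-\overline{\kappa_j(\gamma)}y_j\|<\varepsilon,\quad a\in F,\ \gamma\in\Gamma_0.\]
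We set $s_j=e_jy_j$.
Then $\|s_i^*s_j-\delta_{i,j}\|<\varepsilon$, and $s_j$ commutes up to $2\varepsilon$ with the elements of $F$ and with $u_\gamma$ for $\gamma\in\Gamma_0$.
Since $\alpha\otimes\id_\cZ$ fixes $V_1$ pointwise, we have
\[(\alpha_g\otimes\id_\cZ)(s_j)=\inpr{c(\gamma_j)}{g}s_j,\quad g\in G.\]
As the $s_j$ are contractions and $F$, $\Gamma_0$ and $\varepsilon$ are arbitrary, Lemma \ref{eigen} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
R{\o}rdam \cite{R03} constructed a separable simple nuclear C$^*$-algebra satisfying the UCT that contains an infinite projection and a non-zero finite projection.
Let $V$ be its corner by the finite projection.
Then $V$ is unital and finite, but it is not stably finite.
By Theorem \ref{known} (5), it is not $\cZ$-stable.
Let $(A,\alpha)$ be the system of Section 4 for this $V$ and any $\Omega_0$.

Statement (2) is Proposition \ref{stabilized}.
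It implies that $\alpha\otimes\id_\cZ$ is equivariantly $\cO_\infty$-stable.
For a closed subgroup $H$, Theorem \ref{main2} (1) gives
\[A\rtimes_\alpha H\cong(A\rtimes_\alpha H)\otimes\cZ\cong(A\otimes\cZ)\rtimes_{\alpha\otimes\id}H,\]
and the last algebra is $\cO_\infty$-stable by Lemma \ref{obstruction}.
Since $A\rtimes_\alpha H$ is also separable, simple and nuclear, it is a Kirchberg algebra.
In particular, so is $A$.
Strict outerness is part of Theorem \ref{main2} (1), and (1) is proved.

If $H$ does not contain $L$, then $\alpha|_H$ is cocycle conjugate to $\alpha|_H\otimes\id_\cZ$ by Theorem \ref{main2} (2).
So it is isometrically shift-absorbing by Proposition \ref{stabilized}.
If $H$ contains $L$, then $\alpha|_H$ is not equivariantly $\cZ$-stable, by Theorem \ref{main2} (4) and Lemma \ref{obstruction}.
By Theorem \ref{known} (3), it is not isometrically shift-absorbing.
\end{proof}

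\begin{remark}\label{onebad}
The argument for (1) also shows that $A\rtimes_{\alpha,\Omega}L$ is a Kirchberg algebra for all $\Omega\neq\Omega_0$.
For $\Omega=\Omega_0$ it is separable, simple and nuclear but not $\cZ$-stable, and so it is not purely infinite.
\end{remark}

\section{Applications}
The exceptional cocycle is an invariant of cocycle conjugacy.
This makes the uniqueness theorem for Rokhlin actions fail badly under the weaker hypotheses.

\begin{cor}\label{many}
There are a unital Kirchberg algebra $A$ and actions $\alpha^{(r)}$, $r>0$, of $\R^2$ on $A$, no two of which are cocycle conjugate, with the following properties.
\begin{itemize}
\item[$(1)$] Each $\alpha^{(r)}$ is strictly outer, and its crossed products by all closed subgroups are Kirchberg algebras.
\item[$(2)$] The flows $t\mapsto\alpha^{(r)}_{tv}$, for $r>0$ and $v\in\R^2\setminus\{0\}$, have the Rokhlin property and are mutually cocycle conjugate.
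\item[$(3)$] The actions $\alpha^{(r)}\otimes\id_\cZ$ have the Rokhlin property and are mutually cocycle conjugate.
In particular, the actions $\alpha^{(r)}$ are mutually $KK^{\R^2}$-equivalent.
\end{itemize}
\end{cor}

\begin{proof}
Let $\alpha$ be the action constructed in Section 5 for $G=L=\R^2$, and let $\alpha^{(r)}_t=\alpha_{rt}$.
Then $\alpha^{(r)}$ also has the properties in Theorem \ref{main1}, and (1) follows.
Statements (2) and (3) follow from \cite[Corollary 6.15]{GS24}, together with the fact that $\C\to\cZ$ is a $KK$-equivalence.

Replacing $\lambda_t$ with $\lambda_{rt}$ shows that
\[A\rtimes_{\alpha^{(r)},\,r^2\Omega}\R^2\cong A\rtimes_{\alpha,\Omega}\R^2.\]
By Remark \ref{onebad}, $r^2\Omega_0$ is the only matrix for which the twisted crossed product of $\alpha^{(r)}$ is not purely infinite.
So $r$ is determined by the cocycle conjugacy class of $\alpha^{(r)}$.
\end{proof}

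The phenomenon is not confined to purely infinite C$^*$-algebras.

\begin{cor}\label{finite}
For every $m\geq1$, there is a strictly outer action $\alpha$ of $\R^{2m}$ on a unital separable simple nuclear stably finite $\cZ$-stable C$^*$-algebra satisfying the UCT with the following properties.
The crossed products by all closed subgroups are simple and $\cZ$-stable, the restrictions to all proper closed subgroups are equivariantly $\cZ$-stable, and $\alpha$ is not equivariantly $\cZ$-stable.
\end{cor}

\begin{proof}
Let $V$ be one of Villadsen's unital simple AH algebras whose $K_0$-group is not weakly unperforated \cite{V98}.
It is not $\cZ$-stable by Theorem \ref{known} (5).
We apply Theorem \ref{main2} and Lemma \ref{obstruction} with $G=L=\R^{2m}$.

It only remains to see that $A$ is stably finite.
A tracial state of $V$ is $\beta$-invariant, because each $\beta_\gamma$ is approximately inner.
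Its composition with the canonical conditional expectation $A\to V$ is therefore a tracial state of the simple C$^*$-algebra $A$.
\end{proof}

\begin{remark}
Our examples suggest a corrected form of the criterion.
Is a strictly outer action of an abelian group on a Kirchberg algebra isometrically shift-absorbing whenever all its crossed products by closed subgroups, twisted by arbitrary $\T$-valued 2-cocycles, are Kirchberg algebras?
Theorem \ref{main2} and Remark \ref{onebad} show that no non-degenerate cocycle of $\R^{2m}$ can be omitted from the list of twists of $\R^{2m}$.
For the group $\R$ no twist is available, and the question is a form of the problem on flows mentioned in the introduction, which we leave open.
\end{remark}

\end{document}
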